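# Switched Quantum Projection Filters with Optimal Time-Uniform Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A projection filter is constructed for a finite-dimensional open quantum system under homodyne detection whose Hamiltonian does not commute with the measured observable. The observable is nondegenerate, and the noncommuting part of the Hamiltonian has size $\epsilon$. For every integer $\kappa\ge1$, the filter has mean trace-norm error $O(\epsilon^\kappa)$ uniformly in time after a short transient, with an extra logarithmic factor if the detector is inefficient. Under a nonresonance condition, we then determine for every $d$ the best long-time accuracy of any approximation confined to a $d$-dimensional set of bounded degree. Its exact order is $\epsilon^{\kappa}\log^{q}(1/\epsilon)$, where $\kappa$ and $q$ are read off from the coupling graph of the Hamiltonian. For a detuned spin-$J$ system with perfect detection, the order is $\epsilon^{\lfloor d/4\rfloor+1}$.

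## 1 Introduction

Measurement-based control of an $n$-level quantum system requires its conditional state in real time. This state has $n^2-1$ real coordinates, so it is natural to ask how much accuracy can be retained with fewer. Projection filtering, introduced by Brigo, Hanzon and LeGland [2] and brought to quantum systems by van Handel and Mabuchi [3], confines the filter to a submanifold of lower dimension.

Gao, Zhang and Petersen [1] projected onto an exponential family. For a self-adjoint coupling operator $L$, they removed the correction residuals, and they bounded the remaining residual when $[H,L]=0$. They left open the design of a submanifold that minimizes the error. The refinement in [4] optimizes the error over a short horizon. The commuting case was solved exactly in [5], and exact reductions are studied in [6, 7]. Reduced filters are used for stabilization in [8, 9], where the aim is convergence to a target. Lower bounds for the linearized response of bosonic filters appear in [10], and error bounds for classical Wonham filters in [11].

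The closest time-uniform estimate known to us for $[H,L]\neq0$ is due to Ballesteros, Crawford, Fraas, Fröhlich and Schubnel [12]. For discrete probe measurements of a nondegenerate observable, perturbed by a Hamiltonian of size $\epsilon$, they approximate the state by an eigenstate with mean error $O(\epsilon|\log\epsilon|^{1/2})$.

In this paper we bound the error of the state itself, to any order in $\epsilon$, without assuming $[H,L]=0$. We also solve the design problem of [1], up to constant factors, for a nondegenerate observable and a small nonresonant perturbation. Three ideas are borrowed: the likelihood test on blocks of logarithmic length [12], a truncation that follows the state as in the moving basis of [13], and the Lie algebraic description of reachable sets at a fixed time [14].

Section 2 presents the model and the class of approximations. Section 3 constructs the filter, bounds its error and determines the optimal accuracy. Section 4 treats spin systems, and Section 5 concludes.

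**Notation.** $\mathrm i=\sqrt{-1}$ and $E_k=|k\rangle\langle k|$. The trace norm, and the norm it induces on linear maps, are written $\|\cdot\|$. We put $\mathcal N(X)=X/\|X\|$ and $\mathcal N(0)=0$. The positive part of $X$ is $X_+$. Positive constants $c,C$ may depend on the model and on fixed integer parameters, but not on $\epsilon$, on time or on the initial state. Throughout, $\epsilon$ is sufficiently small.

## 2 Preliminaries

### 2.1 System Formulation and Quantum Filter

Let $\eta\in(0,1]$ be the detector efficiency; the model of [1] has $\eta=1$. The conditional state is $\rho_t=\mathcal N(\bar\rho_t)$, where
$$d\bar\rho_t=\mathscr L^\dagger(\bar\rho_t)\,dt+\sqrt\eta\,(L\bar\rho_t+\bar\rho_tL)\,dY_t,\tag{1}$$
and $\mathscr L^\dagger(X)=-\mathrm i[H,X]+LXL-\frac12(L^2X+XL^2)$.

The solution map $\Phi_{s,t}$ of (1) preserves positivity. Under a reference measure, with expectation $\hat{\mathbb E}$, the photocurrent $Y$ is a Wiener process. The physical measure $\mathrm P$ has density $\operatorname{Tr}\bar\rho_t$ [15]. A subscript $s$ denotes conditioning on the record up to time $s$. Thus, for $F\ge0$ determined by the record up to time $t$,
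$$\mathbb E_sF=\hat{\mathbb E}_s\big[\|\Phi_{s,t}\rho_s\|\,F\big].\tag{2}$$
We often combine (2) with the inequality
$$\|X\|\,\|\mathcal N(X')-\mathcal N(X)\|\le2\|X'-X\|.\tag{3}$$

**Assumption 2.1.** $L=\sum_k\lambda_kE_k$ with distinct real $\lambda_k$, and $H=\sum_k\omega_kE_k+\epsilon V$. Here $|V_{kl}|\le1$, and $V_{kl}=0$ unless $kl$ is an edge of a fixed connected loopless graph on $\{1,\dots,n\}$. The $\omega_k$ and $V$ may be bounded predictable processes, so feedback is allowed.

When $\epsilon=0$, $\Phi_{s,t}$ is the map $\mathcal K_{s,t}$ that multiplies the $(k,l)$ entry by
$$K_{kl}=\sqrt{K_kK_l}\;e^{-\frac{1-\eta}2(\lambda_k-\lambda_l)^2(t-s)-\mathrm i\int_s^t(\omega_k-\omega_l)},$$
where $K_k=K_k(s,t)=e^{2\sqrt\eta\lambda_k(Y_t-Y_s)-2\eta\lambda_k^2(t-s)}$. Let $\mathrm P_k$ be the measure with density $K_k$, under which $Y$ has drift $2\sqrt\eta\lambda_k$. Put
$$\gamma=\tfrac\eta2\min_{k\ne l}(\lambda_k-\lambda_l)^2,\qquad\tau=\gamma^{-1}\log(1/\epsilon).$$
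A Gaussian integral gives
$$\hat{\mathbb E}_s|K_{kl}|\le\hat{\mathbb E}_s\sqrt{K_kK_l}\le e^{-\gamma(t-s)}\qquad(k\ne l).\tag{4}$$

### 2.2 Geometry of the Approximating Sets

Let $\ell(j,k)$ be the graph distance. A *site* is a pair $\alpha=(k,l)$. A *walk* is a sequence of sites in which each step moves one index along an edge.

Relative to a vertex $j$, the *weight* of a site is $w_j(k,l)=\ell(j,k)+\ell(j,l)$. A walk is *forward* if every step increases $w_j$. We write $\alpha\preceq\beta$ if a forward walk leads from $\alpha$ to $\beta$. Define
$$D_j(\kappa)=\begin{cases}2\,\#\{k:0<\ell(j,k)<\kappa\},&\eta=1,\\ \#\{\alpha:0<w_j(\alpha)<\kappa\},&\eta<1,\end{cases}\qquad D(\kappa)=\max_jD_j(\kappa).$$
Then $D(1)=0$. The limit $D(\infty)$ is the dimension $2n-2$ of the pure states if $\eta=1$, and is $n^2-1$ otherwise.

**Definition 2.1.** For $0\le d<D(\infty)$, let $\kappa=\kappa(d)$ satisfy $D(\kappa)\le d<D(\kappa+1)$. If $\eta=1$, put $q(d)=0$. If $\eta<1$, put
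$$F_j(k)=\#\{\alpha:w_j(\alpha)=\kappa,\ (k,k)\preceq\alpha\},$$
$$q(d)=\max\{\ell(j,k):D_j(\kappa)+F_j(k)>d\},$$
where the maximum is over $j$ and $k$.

Taking $k=j$ shows that this maximum exists. For $\eta<1$ we have $q(d)\le\lfloor\kappa/2\rfloor$, with equality at $d=D(\kappa)$.

A long enough curve can approximate any compact set of states, so a lower bound must restrict complexity as well as dimension.

**Definition 2.2.** A set $S$ of Hermitian matrices belongs to $\mathfrak S(d,\nu)$ if any $d+1$ of the real coordinates $\operatorname{Re}X_{kl}$ ($k\le l$) and $\operatorname{Im}X_{kl}$ ($k<l$) satisfy on $S$ a nonzero polynomial equation of degree at most $\nu$.

Every semialgebraic set of dimension at most $d$ belongs to $\mathfrak S(d,\nu)$ for some $\nu$ [16, Section 2.8]. Every normalized exponential family of [1] lies in the image of a quadratic rational map of $n-1$ variables. By counting monomials, it belongs to $\mathfrak S(n-1,\nu)$ with $\nu$ depending only on $n$.

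## 3 A Switched Quantum Projection Filter: Design and Analysis

### 3.1 Design of the Quantum Projection Filter

For each vertex $j$, choose a *pattern* $B_j$: a set of sites that contains $(j,j)$ and is symmetric under transposition. Let $\Pi_j$ delete the entries outside $B_j$. Orthogonal projection of (1), in the Hilbert–Schmidt metric, gives
$$dX_t=\Pi_j\mathscr L^\dagger(X_t)\,dt+\sqrt\eta\,(LX_t+X_tL)\,dY_t.\tag{5}$$
The measurement terms act entrywise, so their residuals vanish, as in [1, Theorem 3.2]. Let $\Phi^j_{s,t}X$ solve (5) from the value $\Pi_jX$ at time $s$. The index $j=0$ denotes the full pattern, so $\Phi^0=\Phi$.

If a walk $\pi$ has $|\pi|$ steps and makes $\#\pi$ visits to diagonal sites, set
$$\operatorname{cost}(\pi)=\epsilon^{|\pi|}\tau^{(\#\pi-1)_+}.$$
No two diagonal sites are adjacent. Using this, and counting visits in a concatenation $\pi\pi'$, we obtain
$$\operatorname{cost}(\pi)\le\epsilon^{|\pi|}\tau^{\lfloor|\pi|/2\rfloor},\qquad\operatorname{cost}(\pi)\operatorname{cost}(\pi')\le\operatorname{cost}(\pi\pi').\tag{6}$$
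Let $r_j(\alpha)\in[0,1]$ be the largest cost of a walk from $\alpha$ that visits a site outside $B_j$, or zero if there is none. In particular, $r_j=1$ outside $B_j$. Put
$$R_j(X)=\sum_\alpha r_j(\alpha)|X_\alpha|,\qquad\mu=\max_jr_j(j,j).$$

Fix an integer $\kappa\ge1$, and let $t_m=m\tau$. The filter starts from any eigenstate $x_0=E_k$, with a counter at zero. It repeats the following operations on each *block* $[t_m,t_{m+1}]$.

1. Choose $j_m$ minimizing $R_j(x_m)$ over $j\in\{1,\dots,n\}$.
2. For $t_m\le t<t_{m+1}$, compute $X_t=\Phi^{j_m}_{t_m,t}x_m$. Output $\tilde\rho_t=\mathcal N((X_t)_+)$, or $E_1$ if $(X_t)_+=0$.
3. Set $x_{m+1}=\mathcal N(\Phi^{j_m}_{t_m,t_{m+1}}x_m)$, and let $k_{m+1}$ maximize $K_k(t_m,t_{m+1})$. If $\|x_{m+1}-E_{k_{m+1}}\|\le1/(4n)$, record an *agreement* and clear the counter. Otherwise increase the counter by one.
4. If the counter reaches $4\kappa$, *reset* $x_{m+1}$ to $E_{k_{m+1}}$ and clear the counter.

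Equation (5) is homogeneous, so only $\mathcal N(X_t)$ has to be stored. The filter also keeps the scalar $Y_t-Y_{t_m}$, a clock, the index $j_m$ and the counter. For Hermitian $X$ and a state $\rho$, we have $\|X_+-\rho\|\le2\|X-\rho\|$. By (3), the output associated with $X$ is therefore within $4\|X-\rho\|$ of $\rho$.

### 3.2 Time-Uniform Accuracy of the Quantum Projection Filter

Variation of constants around $\mathcal K$ gives the pathwise Dyson expansion
$$(\Phi^j_{s,t}X)_\beta=\sum_\alpha\ \sum_{\pi:\alpha\to\beta\text{ in }B_j}\Phi[\pi]\,X_\alpha.\tag{7}$$
For $\pi=(\alpha_0,\dots,\alpha_r)$, the coefficient $\Phi[\pi]$ is an integral over $s=s_0<s_1<\dots<s_{r+1}=t$. Its integrand is $\prod_iK_{\alpha_i}(s_i,s_{i+1})$ times $r$ factors of the form $\pm\mathrm i\epsilon V_{kl}$.

**Lemma 3.1.** Fix $N$ and $r\ge0$. Let $t-s\le N\tau$, and let $X$ be known at time $s$. Then:

(a) $\sum_{|\pi|\ge r}\hat{\mathbb E}_s|\Phi[\pi]|\le C\epsilon^r\tau^{\lfloor r/2\rfloor}$. In particular, $\hat{\mathbb E}_s\|\Phi^j_{s,t}\|\le C$ and $\hat{\mathbb E}_s\|\Phi^j_{s,t}-\Pi_j\mathcal K_{s,t}\|\le C\epsilon$.

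(b) $\hat{\mathbb E}_sR_k(\Phi^j_{s,t}X)\le CR_k(X)$ for all $j\geq0$ and $k\geq1$.

(c) $\hat{\mathbb E}_s\|\Phi^j_{s,t}X-\Phi_{s,t}X\|\le CR_j(X)$ for all $j\geq1$.

Put $\delta=\sqrt\epsilon$. Call a block *$k$-quiet* if, over that block, $|K_\alpha|\le\delta K_k$ for all $\alpha\ne(k,k)$, and $\|\Phi^j-\Pi_j\mathcal K\|\le\delta K_k$ for all $j\ge0$. The likelihood test in operation 3 then returns $k$. A *$k$-run* is a string of $k$-quiet blocks, at the end of each of which $\|\rho-E_k\|\le1/(8n)$.

**Lemma 3.2.** (a) Given the past, a block is $k$-quiet with $\mathrm P_k$-probability at least $1-C\delta$.

(b) Suppose a block is $k$-quiet and $(k,k)\in B_j$. If $x,x'$ have norm one and lie within $1/2$ of $E_k$, then $cK_k\le\|\Phi^jx\|\le CK_k$ and
$$\|\mathcal N(\Phi^jx)-E_k\|\le C\delta,\qquad\|\mathcal N(\Phi^jx)-\mathcal N(\Phi^jx')\|\le C\delta\|x-x'\|.$$

(c) Fix $M$. Given the past, the next $M$ blocks form a $k$-run for some $k$ with $\mathrm P$-probability at least $1-C\epsilon^{1/4}$.

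Both lemmas are proved in the Appendix.

**Theorem 3.1.** Under Assumption 2.1, for every initial state $\rho_0$,
$$\mathbb E\|\rho_t-\tilde\rho_t\|\le C(\mu+\epsilon^\kappa)\qquad\text{for all }t\ge32\kappa^2\tau.$$
If $\rho_0=x_0$, the bound holds for all $t\ge0$.

*Proof.* Fix a vertex $k$ and put $e_m=R_k(x_m)+\|x_m-\rho_{t_m}\|$.

*Step 1: evolution without resets.* Continue the scheme from $x_m$ for a bounded number of blocks, without normalizing or resetting. Call the result $X_t$, with $X_{t_i}$ denoting the value before the next projection. Lemma 3.1(b) gives $\hat{\mathbb E}_{t_m}R_k(X_{t_i})\le CR_k(x_m)$. The choice of $j_i$ ensures $R_{j_i}(X_{t_i})\le R_k(X_{t_i})$. Telescoping over the blocks with Lemma 3.1(a) and (c) yields
$$\hat{\mathbb E}_{t_m}\|X_t-\Phi_{t_m,t}x_m\|\le CR_k(x_m).\tag{8}$$
By (2) and (3), $\mathbb E_{t_m}\|\mathcal N(X_t)-\rho_t\|\le Ce_m$.

*Step 2: resets are rare.* Suppose the counter is zero at $t_m$. The first reset requires $4\kappa$ consecutive disagreements. A disagreement at $t_i$ implies
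$$\|\mathcal N(X_{t_i})-\rho_{t_i}\|>\tfrac1{8n}\quad\text{or}\quad\|\rho_{t_i}-E_{k_i}\|>\tfrac1{8n}.$$
The first event has probability at most $Ce_m$ by Step 1. Given the record up to $t_{i-1}$, the second has probability at most $C\epsilon^{1/4}$ by Lemma 3.2(c). A reset within a bounded number of blocks therefore has probability at most $C(e_m+\epsilon^\kappa)$. Hence, for any fixed $N$,
$$\mathbb E_{t_m}\|\tilde\rho_t-\rho_t\|\le C(e_m+\epsilon^\kappa),\qquad t_m\le t\le t_m+N\tau.\tag{9}$$

*Step 3: a run restores accuracy.* Suppose $\|x_i-E_k\|\le1/(4n)$. Then $R_{j_i}(x_i)\le R_k(x_i)\le\mu+1/4<1/2$. Since $|(x_i)_{kk}|>1/2$, this forces $(k,k)\in B_{j_i}$. If the next block is $k$-quiet, Lemma 3.2(b) shows that it ends in an agreement.

Now consider a $k$-run of $8\kappa$ blocks. Its first $4\kappa$ blocks contain an agreement or a reset, and from then on there are only agreements. Split the last $4\kappa$ blocks into two halves.

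Consider either half. Let $x,\rho$ be the states at its start and $x',\rho'$ those at its end. Let $\Psi$ be the product of the maps $\Phi^{j_i}$ chosen by the scheme without resets, and let $\Phi$ be the exact map. On the run, Lemma 3.2(b) and $\delta^{2\kappa}=\epsilon^\kappa$ give
$$x'=\mathcal N(\Psi x)=\mathcal N(\Psi E_k)+O(\epsilon^\kappa),\qquad\rho'=\mathcal N(\Phi x)+O(\epsilon^\kappa).$$
Moreover, $\|\Phi\rho\|$, $\|\Phi x\|$ and $\|\Psi E_k\|$ are comparable there. Condition on the start of the half. Equations (2), (3), (8) and Lemma 3.1(b) then give
$$\mathbb E[R_k(x');\text{run}]\le C\hat{\mathbb E}R_k(\Psi E_k)+C\epsilon^\kappa\le C(\mu+\epsilon^\kappa),$$
$$\mathbb E[\|x'-\rho'\|;\text{run}]\le C\hat{\mathbb E}\|\Psi x-\Phi x\|+C\epsilon^\kappa\le C(R_k(x)+\epsilon^\kappa).$$
Apply the first estimate to both halves and the second estimate to the second half. If the run ends at $t_m$, the counter is then zero and
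$$\mathbb E[e_m;\text{run}]\le C(\mu+\epsilon^\kappa).\tag{10}$$

*Step 4: conclusion.* Divide the last $32\kappa^2$ complete blocks before $t$ into $4\kappa$ groups of $8\kappa$ blocks. By Lemma 3.2(c), the probability that no group is a run is at most $C\epsilon^\kappa$. Summing (9) and (10) over the groups and over $k$ proves the first claim. If $\rho_0=x_0=E_k$, then $e_0\le\mu$, and (9) covers the initial interval. $\square$

**Corollary 3.1.** For every $\kappa\ge1$ there is a filter whose state $\mathcal N(X_t)$ has dimension at most $D(\kappa)$ and whose error, for the times covered by Theorem 3.1, is at most
$$C\epsilon^\kappa\quad(\eta=1),\qquad C\epsilon^\kappa\tau^{\lfloor\kappa/2\rfloor}\quad(\eta<1).$$

*Proof.* For $\eta<1$, take $B_j=\{\alpha:w_j(\alpha)<\kappa\}$ and use (6).

For $\eta=1$, take $B_j=\{(k,l):\ell(j,k)<\kappa,\ \ell(j,l)<\kappa\}$. Then (5) is equation (1) for the compressed operators $H$ and $L$, so it preserves rank one. The normalized state thus has $D_j(\kappa)$ parameters. A walk from $(j,j)$ needs at least $\kappa$ steps to leave $B_j$. If it has exactly $\kappa$ steps, it moves only one index and costs $\epsilon^\kappa$. Longer walks cost less, by (6). $\square$

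For $\kappa=1$ one may output the commuting solution $\mathcal N(\mathcal K_{0,t}\rho_0)$ of [5] during the transient. By Lemma 3.1(a), (2) and (3), the error is then $O(\epsilon)$ on all of $[0,\infty)$, for every $\rho_0$.

### 3.3 Optimal Accuracy in Every Dimension

**Assumption 3.1.** The $\omega_k$ and $V$ are constant and independent of $\epsilon$. On every edge, $V_{kl}\ne0$ and $\omega_k\ne\omega_l$. If $\eta<1$, then $(1+\eta)/(1-\eta)$ is not a ratio of two differences of eigenvalues of $L$.

The last condition excludes finitely many efficiencies. Define the best long-time accuracy in dimension $d$ by
$$\mathcal E_d(\epsilon)=\limsup_{t\to\infty}\ \inf_{S\in\mathfrak S(d,\nu)}\mathbb E\operatorname{dist}(\rho_t,S).$$
This bounds from below the error of every estimator with values in such a set, however it is computed. The set may depend on $t$ and $\epsilon$.

**Theorem 3.2.** Let Assumptions 2.1 and 3.1 hold. Let $0\le d<D(\infty)$, and fix a sufficiently large $\nu$. Then, for every $\rho_0$,
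$$c\,\epsilon^{\kappa(d)}\log^{q(d)}(1/\epsilon)\le\mathcal E_d(\epsilon)\le C\,\epsilon^{\kappa(d)}\log^{q(d)}(1/\epsilon).$$
The lower bound holds for every fixed $\nu$, and also with $\liminf$ in place of $\limsup$. The filter of Corollary 3.1 attains this order for every $d$ if $\eta=1$, and for $d=D(\kappa)$ if $\eta<1$.

Write $\kappa=\kappa(d)$ and $q=q(d)$. For $\eta<1$, let $B_j=\{w_j<\kappa\}$, and let $B_{j,k}$ consist of $B_j$ and the $F_j(k)$ sites counted in Definition 2.1.

*Proof of the upper bound.* The outputs of Corollary 3.1 form a semialgebraic set of dimension at most $D(\kappa)$, independent of $\epsilon$. This settles the case $\eta=1$ and the last assertion.

Let $\eta<1$. Use the patterns $B_j$, together with all $B_{j,k}$ for which $\ell(j,k)>q$. By Definition 2.1, each has at most $d+1$ sites. The outputs associated with matrices supported on these patterns therefore form a semialgebraic set $S$ of dimension at most $d$.

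Let $G(X)$ be the minimum of $\|X-\Pi X\|$ over the corresponding projections $\Pi$. This function is homogeneous and Lipschitz, and $\operatorname{dist}(\rho,S)\le4G(\rho)$.

*Step 1: reduction to an eigenstate.* Except with probability $C\epsilon^\kappa$, one of the last $4\kappa$ groups of $2\kappa+1$ blocks before $t$ is a $j$-run for some $j$. Let $s$ be the end of its first block and $s'$ the end of its last block. On the run, Lemma 3.2(b) gives
$$\Phi_{s,s'}\rho_s=a\,\Phi_{s,s'}E_j+O(\epsilon^\kappa)K_j(s,s'),\qquad0<a\le C.$$
By (2) and Lemma 3.1(a),
$$\mathbb E_s[G(\rho_t);\text{run}]\le C\hat{\mathbb E}\,G(\Phi_{s,t}E_j)+C\epsilon^\kappa.$$
It suffices to bound the expectation on the right by $C\epsilon^\kappa\tau^q$.

*Step 2: itineraries.* In (7), walks with more than $\kappa$ steps contribute $O(\epsilon^\kappa)$ in expectation. The only other walks from $(j,j)$ that end outside $B_j$ are the forward walks with $\kappa$ steps.

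Divide $[s,t]$ into $T\le C\tau$ intervals of length between 1 and 2. Group the terms of these forward walks by their *itinerary* $\xi=(\xi_0,\dots,\xi_T)$, the list of sites occupied at the division points. An itinerary is monotone for $\preceq$ and moves at most $\kappa$ times.

The modulus $W_\xi$ of its contribution is a product of independent factors, one for each interval. A rest at $\alpha$ gives $|K_\alpha|$. A move that raises the weight by $r$ gives a factor of mean at most $C\epsilon^r$.

Let $\Delta(\xi,\xi')$ count the indices $i$ for which $\xi_i$ and $\xi'_i$ are not the same diagonal site. The Cauchy–Schwarz inequality and (4) give
$$\hat{\mathbb E}\sqrt{W_\xi W_{\xi'}}\le C\epsilon^\kappa e^{-\gamma\Delta(\xi,\xi')/2}.\tag{11}$$

*Step 3: choice of pattern.* Suppose $\xi$ visits at least $q+2$ diagonal sites. Among the $q+2$ at which it stays longest, let $(k,k)$ be the last. Then $\ell(j,k)>q$, and we assign $B_{j,k}$ to $\xi$. To every other itinerary we assign $B_j$.

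Let $m(\xi)$ be the larger of two numbers: the time $\xi$ spends off the diagonal, and its $(q+2)$-th longest diagonal stay, taken as zero if there is none. An itinerary that visits $(k,k)$ ends in $B_{j,k}$. Hence, if $\xi'$ ends outside the pattern assigned to $\xi$, then $\Delta(\xi,\xi')\ge m(\xi)$.

Use the pattern assigned to the itinerary $\xi^*$ with largest $W_{\xi^*}$. Since $W_{\xi'}\le\sqrt{W_{\xi^*}W_{\xi'}}$, (11) gives
$$\hat{\mathbb E}\,G(\Phi_{s,t}E_j)\le C\epsilon^\kappa+C\epsilon^\kappa\sum_\xi e^{-\gamma m(\xi)/4}\sum_{\xi'}e^{-\gamma\Delta(\xi,\xi')/4}.$$
If $\Delta(\xi,\xi')\le m$, monotonicity forces every move of $\xi'$ to occur within $m+1$ of a move of $\xi$ or of an endpoint. There are at most $C(m+1)^\kappa$ such $\xi'$, so the inner sum is bounded.

If $m(\xi)\le m$, all but at most $q+1$ stays of $\xi$ have length at most $m$, and the total length is fixed. There are at most $C(m+1)^{\kappa+1}T^q$ such $\xi$. The double sum is therefore $O(\tau^q)$. $\square$

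For $\eta<1$ and intermediate $d$, this accuracy is realized by running the filter of order $\kappa+1$ and replacing its output by a nearest point in the closure of $S$.

For the lower bound, fix $j$ and write $o=(j,j)$ and $w=w_j$. Rescale matrices by $\hat X_\alpha=\epsilon^{-w(\alpha)}X_\alpha$. The rescaling $z(t)$ of $\Phi_{0,t}\rho/K_j(0,t)$ satisfies the Stratonovich equation
$$dz=(\mathcal A_0+\mathcal A_1+O(\epsilon))z\,dt+\mathcal Bz\circ dY.\tag{12}$$
Here $\mathcal A_1$ is the part of $-\mathrm i[V,\cdot]$ along forward steps. The maps $\mathcal A_0$ and $\mathcal B$ multiply entry $\alpha$ by $a_\alpha-a_o$ and $b_\alpha-b_o$, where
$$a_{kl}=-\tfrac{1+\eta}2(\lambda_k^2+\lambda_l^2)+(1-\eta)\lambda_k\lambda_l-\mathrm i(\omega_k-\omega_l),\qquad b_{kl}=\sqrt\eta(\lambda_k+\lambda_l).$$
Let $\Gamma(s,t)$ be the flow of (12) without the $O(\epsilon)$ term. It is triangular for $\preceq$, has diagonal entries $K_\alpha/K_j$, and preserves $z_o$.

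Let $e_{\beta\alpha}$ copy entry $\alpha$ to site $\beta$ and put zeros elsewhere. Let $\mathfrak n$ consist of the Hermiticity-preserving maps in the span of the $e_{\beta\alpha}$ with $\alpha\prec\beta$. For a vector $\psi\perp|j\rangle$, put
$$U_\psi z=(I+|\psi\rangle\langle j|)\,z\,(I+|j\rangle\langle\psi|).$$
This map adds $z_o\psi$ to column $j$. An *admissible perturbation* of $\Gamma$ is $\Gamma+v$ with $v\in\mathfrak n$ if $\eta<1$, and $U_\psi\Gamma$ if $\eta=1$. Its size is $\|v\|$ or $\|\psi\|$.

**Lemma 3.3.** Let $\Gamma=\Gamma(0,1)$ under any of the measures $\mathrm P_k$. Let $g$ be a real polynomial of degree at most $\nu$ in the entries of $\Gamma$.

(a) If $g(\Gamma)=0$ almost surely, then $g$ vanishes at all admissible perturbations of $\Gamma$.

(b) Otherwise, with probability at least $c$, we have $\|\Gamma\|\le1/c$ and $g$ is nonzero at every admissible perturbation of size at most $c$. The constant $c$ does not depend on $g$.

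The proof is given in the Appendix.

*Proof of the lower bound in Theorem 3.2.* For $\eta<1$, choose $j,k$ attaining the maximum in Definition 2.1. Let $\mathcal I$ be a set of $d+1$ real coordinates belonging to $B_{j,k}\setminus\{o\}$. For $\eta=1$, choose $j$ with $D_j(\kappa+1)>d$, and take $d+1$ real coordinates in column $j$ with weights between 1 and $\kappa$.

Given $S\in\mathfrak S(d,\nu)$, there is a nonzero polynomial $f$ of degree at most $\nu$ such that $f(\hat X_{\mathcal I})=0$ for all $X\in S$. We work on a window of length $T=c_0\tau$ ending at time $t$, where $c_0$ is a small constant.

*Step 1: the start of the window.* The mean state $\sigma_t=\mathbb E\rho_t$ satisfies
$$\frac d{dt}\operatorname{Tr}\sigma_t^2=-\operatorname{Tr}\big([L,\sigma_t]^\dagger[L,\sigma_t]\big).$$
By LaSalle's principle, its limit points are diagonal and commute with $V$. Connectivity gives $\sigma_t\to I/n$. At all large times, therefore, $\rho_{jj}\ge1/(2n)$ with probability at least $1/(4n)$.

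Start from such a state and consider $4n+1$ blocks ending at $t-T$. With $\mathrm P_j$-probability $1-O(\delta)$, they are all $j$-quiet. On that event $d\mathrm P/d\mathrm P_j\ge c$. By Lemma 3.2(b), the final state is then $\mathcal N(\Phi E_j)+O(\epsilon^{2n})$, where $\Phi$ is the map over the last $4n$ blocks and $\|\Phi E_j\|\ge cK_j$.

By Lemma 3.1(a), the $\mathrm P_j$-mean of $|(\Phi E_j)_\alpha|/K_j$ is at most $C\epsilon^{w(\alpha)}\tau^{n-1}$. Markov's inequality shows that, with $\mathrm P$-probability at least $c$, the state $\rho$ at time $t-T$ satisfies
$$\rho_{jj}\ge1/2,\qquad\|\hat\rho\|\le C\tau^n.$$
Condition on such a state and relabel the window as $[0,T]$. Put $z_o=\rho_{jj}$.

*Step 2: change of measure.* Take a shortest path $j=k_0,\dots,k_q$, with $k_q=k$ when $\eta<1$, and put $\alpha_i=(k_i,k_i)$. Let $\mathbf s=(s_1<\dots<s_q)$ range over tuples of positive multiples of a constant $s_*\ge2$, with $s_q\le T-2$. Put $s_0=0$ and $s_{q+1}=T$. For $q=0$ there is only the empty tuple.

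Let $\mathrm P_{\mathbf s}$ give $Y$ the drift $2\sqrt\eta\lambda_{k_i}$ on $[s_i,s_{i+1}]$. Its density with respect to $\mathrm P_j$ is
$$\Lambda_{\mathbf s}=\prod_{i=1}^q\frac{K_{k_i}(s_i,s_{i+1})}{K_j(s_i,s_{i+1})}.$$
We shall find an event $\Omega_{\mathbf s}$ with $\mathrm P_{\mathbf s}(\Omega_{\mathbf s})\ge c$ on which
$$d\mathrm P/d\mathrm P_j\ge1/4,\qquad\operatorname{dist}(\rho_T,S)\ge c\,\epsilon^\kappa\Lambda_{\mathbf s}.\tag{13}$$
The constant $c$ will not depend on $\mathbf s$ or $s_*$.

Put $p=q$ if $2q=\kappa$, and $p=q+1$ otherwise. Define
$$\Gamma_i=\Gamma(s_i-1,s_i)\ \ (1\le i\le p),\qquad\Theta_i=\Gamma(s_i,s_{i+1}-1)\ \ (i<p),\qquad\Theta_p=\Gamma(s_p,T).$$
These maps are independent under $\mathrm P_{\mathbf s}$. Let $y_0=\Gamma(0,s_1-1)\hat\rho$ and $y_i=\Theta_i\Gamma_iy_{i-1}$, so that $y_p=\Gamma(0,T)\hat\rho$.

Under $\mathrm P_{\mathbf s}$, all equations involved are linear with bounded coefficients. By Gronwall's inequality, $\|\Gamma(0,T)\|$, $\|\Theta_p^{-1}\|$ and $\Lambda_{\mathbf s}^{\pm1}$ have means at most $Ce^{CT}$. The flow of (12) differs from $\Gamma(0,T)$ by at most $C\epsilon e^{CT}$ in mean.

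Choose $c_0$ so that $e^{CT}\le\epsilon^{-1/20}$. Note that $d\mathrm P/d\mathrm P_j=\sum_l\epsilon^{2\ell(j,l)}z_{ll}(T)$, and that $\hat\rho_T$ is $z(T)$ divided by this sum. Markov's inequality shows that, with probability $1-o(1)$ uniformly in $\mathbf s$,
$$\|\Theta_p^{-1}\|,\ \Lambda_{\mathbf s}^{\pm1}\le\epsilon^{-1/10},\qquad\|z_o\hat\rho_T-y_p\|\le\epsilon^{1/2},\qquad\frac{d\mathrm P}{d\mathrm P_j}\ge\frac14.\tag{14}$$

*Step 3: proof of (13).* Proceed through $i=1,\dots,p-1$. Condition on the record up to $s_i-1$ and on $\Theta_i$, and apply Lemma 3.3 to $g(\Gamma)=(\Theta_i\Gamma y_{i-1})_{\alpha_i}$. The perturbation $u\,e_{\alpha_i\alpha_{i-1}}$, for real $u$, changes $g$ by $u\,(\Theta_i)_{\alpha_i\alpha_i}(y_{i-1})_{\alpha_{i-1}}$. Hence, with conditional probability at least $c$,
$$\|\Gamma_i\|\le1/c,\qquad|(y_i)_{\alpha_i}|\ge c\,(\Theta_i)_{\alpha_i\alpha_i}\,|(y_{i-1})_{\alpha_{i-1}}|.$$

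At $i=p$, use $g(\Gamma)=f\big((\Theta_p\Gamma y_{p-1})_{\mathcal I}/z_o\big)$. Admissible perturbations can give the argument of $f$ any value. By Lemma 3.3(a), $g(\Gamma_p)$ is therefore not almost surely zero, and part (b) applies.

Let $\Omega_{\mathbf s}$ be the intersection of these $p$ events with (14). It has probability at least $c$. Put $\theta=(\Theta_p)_{\alpha_q\alpha_q}$, which equals 1 if $p=q+1$. Multiplying the preceding inequalities and using $\|\Gamma_i\|\le1/c$ gives, on $\Omega_{\mathbf s}$,
$$\theta\,|(y_{p-1})_{\alpha_{p-1}}|\ge c\Lambda_{\mathbf s}.\tag{15}$$

Suppose that on $\Omega_{\mathbf s}$ some $X\in S$ satisfies $\|X-\rho_T\|\le c'\epsilon^\kappa\Lambda_{\mathbf s}$. Let $\zeta$ be the Hermitian matrix that agrees with $z_o\hat X-y_p$ on $\mathcal I$ and has all other coordinates zero. Write $\zeta=\zeta'+\zeta''$, where $\zeta''$ carries the coordinates of weight $\kappa$. By (14),
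$$\|\zeta'\|\le C\epsilon^{1/2},\qquad\|\zeta''\|\le C(c'\Lambda_{\mathbf s}+\epsilon^{1/2}).$$

If $\eta=1$, then $\Lambda_{\mathbf s}=1$ and $\Theta_p=I$. Take the perturbation $U_\psi\Gamma_p$ with $\psi=\zeta|j\rangle/z_o$. If $\eta<1$, take $\Gamma_p+v$ with
$$v(y)=\frac{y_o}{z_o}\,\Theta_p^{-1}\zeta'+\frac{y_{\alpha_{p-1}}}{\theta\,(y_{p-1})_{\alpha_{p-1}}}\,\zeta''.$$
The $o$-entry of $\Theta_p^{-1}\zeta'$ vanishes, and every site of $\zeta''$ strictly follows $\alpha_{p-1}$. Hence $v\in\mathfrak n$. Also $\Theta_p\zeta''$ agrees with $\theta\zeta''$ on the sites of weight at most $\kappa$. Indeed, either $\Theta_p=I$, or $\zeta''$ is supported on the single site $\alpha_q$.

In both cases the perturbation moves the argument of $f$ to $\hat X_{\mathcal I}$, so $g$ vanishes there. By (14) and (15), its size is at most $C(c'+\epsilon^{2/5})$. For small $c'$ this contradicts Lemma 3.3(b), which proves (13).

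*Step 4: summation.* For nonnegative numbers, $\max_iu_i\ge\sum_iu_i-\sum_{i\ne i'}\sqrt{u_iu_{i'}}$. The drifts of $\mathrm P_{\mathbf s}$ and $\mathrm P_{\mathbf s'}$ differ for a time at least $|\mathbf s-\mathbf s'|_\infty$. By (4), the $\mathrm P_j$-mean of $\sqrt{\Lambda_{\mathbf s}\Lambda_{\mathbf s'}}$ is therefore at most $e^{-\gamma|\mathbf s-\mathbf s'|_\infty}$. Applying the inequality to $\Lambda_{\mathbf s}1_{\Omega_{\mathbf s}}$ and using (13), we get
$$\mathbb E\operatorname{dist}(\rho_T,S)\ge c\epsilon^\kappa\sum_{\mathbf s}\Big(\mathrm P_{\mathbf s}(\Omega_{\mathbf s})-\sum_{\mathbf s'\ne\mathbf s}e^{-\gamma|\mathbf s-\mathbf s'|_\infty}\Big).$$
For a large constant $s_*$, each bracket is bounded below by a positive constant. There are at least $c\tau^q$ tuples. Together with Step 1, this completes the proof. $\square$

## 4 Example: Spin-$J$ and Fully Coupled Systems

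Consider a spin-$J$ system with $n=2J+1$, $L=J_z$ and $H=\omega J_z+\epsilon J_y$, where $\omega\ne0$. After rescaling $\epsilon$ by a constant, Assumption 2.1 holds and the graph is a path.

For perfect detection, $D(\kappa)=\min(4\kappa-4,\,4J)$. Theorem 3.2 gives
$$\mathcal E_d(\epsilon)\asymp\epsilon^{\lfloor d/4\rfloor+1},\qquad0\le d<4J,$$
and the filter of Section 3.1 attains this order. Every four additional coordinates gain one power of $\epsilon$, whatever the value of $J$.

For a nonresonant efficiency $\eta<1$ and $J\ge\kappa$, we have $D(\kappa)=2\kappa(\kappa-1)$. For a central vertex $j$ and a vertex $k$ at distance $r$, with $1\le r\le\kappa/2$, we have $F_j(k)=\kappa-2r+1$. Writing $d=2\kappa(\kappa-1)+m$ with $0\le m<4\kappa$, we obtain
$$\mathcal E_d(\epsilon)\asymp\epsilon^\kappa\log^{\lfloor(\kappa-m)_+/2\rfloor}(1/\epsilon).$$

The Hamiltonian $u(t)J_y$ of [1], restricted to the symmetric subspace, is covered by Theorem 3.1 for any feedback law with $|u|\le\epsilon$. In this case $\omega=0$, and the matrices computed by our filter stay real. For $\eta=1$, accuracy $O(\epsilon^\kappa)$ then needs only $2\kappa-2$ state coordinates. This also shows that the condition $\omega_k\ne\omega_l$ cannot be removed from Theorem 3.2.

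Finally, suppose that all levels are coupled, that $\eta<1$, and that Assumption 3.1 holds. Theorem 3.2 gives the following orders.

| Dimension | Order of $\mathcal E_d(\epsilon)$ |
|---|---|
| $0\le d<2n-2$ | $\epsilon$ |
| $d=2n-2$ | $\epsilon^2\log(1/\epsilon)$ |
| $2n-2<d<n^2-1$ | $\epsilon^2$ |

The exponential families of [1] have dimension at most $n-1$, so no choice of their operators improves on the order $\epsilon$ here. By contrast, let $B_j$ consist of row $j$, column $j$ and the diagonal. Then $\mu\le\epsilon^2$, and Theorem 3.1 gives error $O(\epsilon^2)$ with $3n-3$ state coordinates.

## 5 Conclusions

A switched projection filter approximates the quantum filter to any prescribed order in the noncommuting part of the Hamiltonian, uniformly in time. Under a nonresonance condition, the best possible accuracy has been determined in every dimension, including its logarithmic factor. The results are asymptotic in $\epsilon$, and their constants depend on $n$. The following questions remain open:

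- Coupling operators with repeated eigenvalues, which [1] allows, or which are not self-adjoint. Theorem 3.1 cannot extend unchanged, since the initial state of an unobserved tensor factor is never forgotten.
- The optimal accuracy in the resonant cases excluded by Assumption 3.1.
- For $\eta<1$ and $D(\kappa)<d<D(\kappa+1)$, whether the optimal power of the logarithm is always attained by a recursion with only $d$ state coordinates. Our general construction for that range uses $D(\kappa+1)$.

## Appendix

*Proof of Lemma 3.1.* By (4) and independence of increments, a stay of duration $u$ at an off-diagonal site contributes at most $e^{-\gamma u}$ to $\hat{\mathbb E}_s|\Phi[\pi]|$. A stay at a diagonal site contributes 1. The durations sum to $t-s$. Eliminate one of them, a diagonal one if possible, and integrate over the others. This gives
$$\hat{\mathbb E}_s|\Phi[\pi]|\le C^{|\pi|+1}\operatorname{cost}(\pi).$$
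Each site has at most $2n$ neighbours, so (a) follows from (6) by summing a geometric series.

For a walk $\pi$ from $\alpha$ to $\beta$, (6) gives
$$\operatorname{cost}(\pi)\,r_k(\beta)\le\min\{r_k(\alpha),(\epsilon\sqrt\tau)^{|\pi|}\}.$$
If $r_k(\alpha)=0$, all these terms vanish. Otherwise $r_k(\alpha)\ge\epsilon^{2n}$, since any two sites are fewer than $2n$ steps apart. Walks with at most $2n$ steps contribute at most $Cr_k(\alpha)$. Longer walks contribute at most $C(\epsilon\sqrt\tau)^{2n+1}\le Cr_k(\alpha)$. This proves (b).

The difference $\Phi-\Phi^j$ is the sum over walks that visit a site outside $B_j$. Such a walk from $\alpha$ has cost at most $r_j(\alpha)$, and the same summation proves (c). $\square$

*Proof of Lemma 3.2.* For any $Z\ge0$,
$$\mathrm P_k(Z>\delta K_k)=\hat{\mathbb E}[K_k;Z>\delta K_k]\le\hat{\mathbb E}Z/\delta.$$
Apply this conditionally to $\|\Phi^j-\Pi_j\mathcal K\|$ and to the off-diagonal $|K_\alpha|$. Their means are $O(\epsilon)$, by Lemma 3.1(a) and (4). For $l\ne k$, we have $\mathrm P_k(K_l>\delta K_k)\le\hat{\mathbb E}\sqrt{K_kK_l/\delta}\le\delta$. This proves (a).

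In the situation of (b), $\Phi^jX/K_k=X_{kk}E_k+O(\delta)\|X\|$. The first two assertions follow. For the third, replace $x,x'$ by $x/x_{kk}$ and $x'/x'_{kk}$. Their difference has norm at most $C\|x-x'\|$ and zero $(k,k)$ entry. Now apply (3).

For (c), let $\rho$ be the current state. After each of $M$ consecutive $k$-quiet blocks, $\Phi\rho=K_k(\rho_{kk}E_k+O(\delta))$, where $\Phi$ and $K_k$ are taken over the elapsed time. If $\rho_{kk}\ge\sqrt\delta$, the blocks thus form a $k$-run. By (2) and (a), this event has probability at least $\rho_{kk}-C\delta$. The events for different $k$ are disjoint, and summing gives $1-C\sqrt\delta$. $\square$

*Proof of Lemma 3.3.* Put $\mathcal A=\mathcal A_0+\mathcal A_1$. Conjugation by $e^{\mathcal BY_t}$ turns the equation for $\Gamma$ into an ordinary differential equation. Hence $\Gamma$ depends continuously on the path $Y$, whose law has full support.

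If $g(\Gamma)=0$ almost surely, then $g$ vanishes on the flows of all piecewise linear paths. These are the products
$$e^{t_r(\mathcal A+u_r\mathcal B)}\cdots e^{t_1(\mathcal A+u_1\mathcal B)},\qquad t_i>0,\quad\textstyle\sum t_i=1.$$
By analyticity, $g$ also vanishes when the $t_i$ are arbitrary reals with sum one. Let $\mathcal G$ be the closure, in the general linear group, of the set of such products with $\sum t_i=0$. It is a Lie group. The polynomial $g$ vanishes on $\mathcal Ge^{\mathcal A}$, and this set contains every value of $\Gamma$.

The group $\mathcal G$ is normalized by $e^{t\mathcal A}$, and it contains $e^{u\mathcal B}=\lim_{t\to0}e^{-t\mathcal A}e^{t\mathcal A+u\mathcal B}$. Its Lie algebra $\mathfrak g$ therefore contains $\mathcal B$ and is invariant under $\operatorname{ad}\mathcal A$. In particular, $[\mathcal B,\mathcal A_1]=[\mathcal B,\mathcal A]\in\mathfrak g$. The map $\mathcal A_1$ is a sum of eigenvectors of $\operatorname{ad}\mathcal B$ with nonzero eigenvalues, so $\mathcal A_1\in\mathfrak g$.

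It follows that $\mathfrak g$ is invariant under both $\operatorname{ad}\mathcal A_0$ and $\operatorname{ad}\mathcal B$. These commute and are diagonalizable over $\mathbb C$. The complexification $\mathfrak g^{\mathbb C}$ thus contains the component of $\mathcal A_1$ in each joint eigenspace.

For a forward step $(k',l)\to(k,l)$, put $h=\lambda_k-\lambda_{k'}\neq0$. The eigenvalues of $\operatorname{ad}\mathcal B$ and $\operatorname{ad}\mathcal A_0$ are
$$\sqrt\eta\,h\quad\text{and}\quad h\Big((1-\eta)\lambda_l-(1+\eta)\lambda_k+\tfrac{1+\eta}2h\Big)-\mathrm i(\omega_k-\omega_{k'}).$$
The transposed step has the conjugate eigenvalues. The pair of eigenvalues determines $h$ and $(1-\eta)\lambda_l-(1+\eta)\lambda_k$. By Assumption 3.1, it therefore determines $k$, $k'$ and which index moves. If $\eta<1$, it also determines $l$.

For $\eta<1$, then, $\mathfrak g^{\mathbb C}$ contains $e_{\beta\alpha}$ for every forward step. Taking brackets gives all $e_{\beta\alpha}$ with $\alpha\prec\beta$. So $\mathfrak n\subset\mathfrak g$, and $I+\mathfrak n=\exp\mathfrak n\subset\mathcal G$. For $v\in\mathfrak n$ we have $v\Gamma^{-1}\in\mathfrak n$, and hence $\Gamma+v=(I+v\Gamma^{-1})\Gamma\in\mathcal Ge^{\mathcal A}$.

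For $\eta=1$, $\mathfrak g^{\mathbb C}$ contains left multiplication by $|k\rangle\langle k'|$ and right multiplication by $|k'\rangle\langle k|$, for every edge with $\ell(j,k)=\ell(j,k')+1$. Taking brackets along shortest paths shows that $\mathfrak g$ contains $z\mapsto|\psi\rangle\langle j|z+z|j\rangle\langle\psi|$. The exponential of this map is $U_\psi$. This proves (a).

For (b), work in the space of polynomials of degree at most $\nu$, and fix a complement to the subspace of those that vanish almost surely. By (a), we may assume that $g$ lies on the unit sphere of this complement. There is $c_1>0$ such that, for all such $g$,
$$\mathrm P_k\big(|g(\Gamma)|>c_1,\ \|\Gamma\|<1/c_1\big)>c_1.$$
Otherwise, compactness and Fatou's lemma would produce a point of the sphere that vanishes almost surely. These polynomials are uniformly Lipschitz on bounded sets, and (b) follows. $\square$
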